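\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1}.\ }{\hfill$\Box$\medskip}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\sM{\mathbf{M}}
\def\sZ{\mathcal{Z}}
\def\tsZ{\widetilde{\mathcal{Z}}}
\def\tZ{\widetilde{Z}}
\def\tW{\widetilde{W}}
\def\What{\widehat{W}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\Var{\mathrm{Var}}

\title{\small\bf SHARP HEAVY TRAFFIC LIMITS FOR SHORTEST REMAINING\\ PROCESSING TIME QUEUES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the GI/GI/1 queue in heavy traffic under the Shortest Remaining
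Processing Time (SRPT) policy. For service time distributions of finite
variance, which may depend on the heavy traffic parameter and need have no
tail regularity, we give a necessary and sufficient condition for a rescaling
of the measure-valued state descriptor to converge, and we identify the limit.
Whether or not the condition holds, we find the exact order of the queue
length and a Brownian approximation of its finite dimensional distributions.
For regularly varying tails of index $-\kappa$ with $1<\kappa\le2$, the queue
length obeys a law of large numbers. When $\kappa<2$ it is asymptotic to
$\log r/(\kappa(2-\kappa))$, where the traffic intensity is $1+O(1/r)$.
\end{abstract}

\section{Introduction}

Under the Shortest Remaining Processing Time (SRPT) policy, a server always
works on the job that is closest to completion, and interrupts it when a
shorter job arrives. Schrage \cite{S} proved that no other policy has fewer
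jobs in the system at any time. The SRPT queue length is therefore the
benchmark for every other policy, and one would like to know its size and
behavior in heavy traffic.

For Poisson arrivals in steady state there are exact formulas, beginning with
Schrage and Miller \cite{SM}. Pavlov \cite{Pa} and Pechinkin \cite{Pe} obtained
heavy traffic limits of the stationary queue length distribution (we rely on
the account of their work in \cite{GKP}). Bansal and Gamarnik \cite{BG} and
Lin, Wierman, and Zwart \cite{LWZ} found growth rates for the stationary mean,
including a logarithmic rate for Pareto-like tails of index between one and two.

Limit theorems for renewal arrivals began with the fluid limits of Down,
Gromoll, and Puha \cite{DGP}. Gromoll, Kruk, and Puha \cite{GKP} then showed
that the diffusion scaled queue length converges to $W^*(\cdot)/x^*$, where
$W^*(\cdot)$ is the limiting workload and $x^*$ is the right endpoint of the
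support of the limiting service time distribution. If the support is unbounded,
this limit is zero.

Nonzero limits have since been found for two classes of unbounded
distributions, using a distribution dependent scaling introduced by Puha
\cite{P}. Rapidly varying tails were treated in \cite{P} and, in final form, by
Ji and Puha \cite{JP}. Regularly varying tails of index $-\kappa$ with
$\kappa>2$ were treated by Banerjee, Budhiraja, and Puha \cite{BBP}, whose limit
is built from a family of reflected Brownian motions with a common driving
noise. These are the works closest to ours. In all three the service time
distribution is continuous and does not depend on the heavy traffic parameter.
General dependence on that parameter is left open in \cite{BBP}.

In this paper we remove the tail assumptions in the finite variance case,
determine exactly when a process level limit exists, and treat the remaining
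indices $1<\kappa\le 2$. To state the consequences for the queue length, let
$Z^r(\cdot)$ be the queue length in the $r$th of a sequence of systems whose
traffic intensities satisfy $r(1-\rho^r)\to\gamma$. Let $m^r(x)$ be the fraction
of the load that is brought by jobs larger than $x$. With $x_0$ equal to one
quarter of the limiting mean service time, put, for $s>0$,
\begin{equation}\label{eq:lq}
\ell^r(s)=\inf\{x\ge x_0:m^r(x)\le1/s\},\qquad q^r(s)=\frac{s}{\ell^r(s)},
\qquad \bar q^r(s)=\sup_{s'\le s}q^r(s'),
\end{equation}
and
\begin{equation}\label{eq:MN}
M^r(s)=\int_0^s\bar q^r(s')\,\frac{ds'}{s'},\qquad
N^r=\int_{x_0}^\infty\frac{dx}{(r^{-1}+m^r(x))\,x^2}.
\end{equation}
Let $V^*(\cdot)$ be the Brownian limit of the centered load, and let
$R_u(\cdot)$ be the reflection at zero of $t\mapsto V^*(t)-(\gamma+u)t$.

\begin{theorem}\label{thm:intro}
Let the systems start empty and satisfy \eqref{eq:exog}, \eqref{eq:HT}, and
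\eqref{eq:UI} below. In {\rm(i)} and {\rm(ii)}, assume also the second moment
condition \eqref{eq:service}.
\begin{enumerate}
\item[\rm(i)] For constants $c^r>0$, the processes $c^rZ^r(r^2\cdot)/r$ are
tight if and only if
\begin{equation}\label{eq:E}
\lim_{\eps\downarrow0}\limsup_{r\to\infty}\frac{c^r}{r}M^r(\eps r)=0.
\end{equation}
\item[\rm(ii)] For each $t>0$, $Z^r(r^2t)$ is of exact order $N^r$. After
division by $N^r$, it has asymptotically the same finite dimensional
distributions as
\begin{equation}\label{eq:Q}
Q^r(t)=r\int_{x_0}^\infty R_{rm^r(x)}(t)\,\frac{dx}{x^2}.
\end{equation}
\item[\rm(iii)] If the service time distribution is fixed and its tail is
regularly varying of index $-\kappa$, $1<\kappa<2$, then for each $t>0$,
$$
\frac{Z^r(r\ell^r(r)t)}{\log r}\longrightarrow\frac1{\kappa(2-\kappa)}
\qquad\hbox{in probability.}
$$
\end{enumerate}
\end{theorem}

The three parts are contained in Theorems \ref{thm:main}, \ref{thm:fdd}, and
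\ref{thm:lln}. Theorem \ref{thm:main} also identifies all the measure-valued
limits. Those of \cite{GKP,P,JP,BBP} are special cases.

The results can be understood as follows. Jobs smaller than $\ell^r(s)$ see a
queue with spare capacity about $1/s$. With finite variance, their workload is
of order $s$ and relaxes in time $s^2$, so each dyadic scale $s\le r$ contributes
about $q^r(s)$ jobs. In the cases known before, the scales $s\asymp r$ dominate.
In general the faster scales matter, in two ways. First, they fluctuate many
times during a period of length $r^2$, and at exceptional times they add to the
queue length far more than their typical size. We prove matching upper and
lower bounds showing that this effect is measured by $M^r$. Second, when
$\kappa\le2$, many scales contribute comparably and their fluctuations average
out.

From \cite{GKP,BBP} we take the comparison of truncated workloads with reflected
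truncated loads. The formula expressing the queue length as an integral of
truncated workloads is from \cite{BBP}; see also Scully, Grosof, and
Harchol-Balter \cite{SGH}. For Poisson arrivals, the constant in (iii) can be
predicted from the stationary mean in \cite{SM}, and we claim nothing new about
the stationary M/G/1 queue. The main new steps are Lemmas \ref{lem:upper} and
\ref{lem:lower} and the averaging over scales in Sections \ref{sec:fdd} and
\ref{sec:lln}.

Section \ref{sec:model} describes the model, Section \ref{sec:results} contains
the assumptions and theorems, and Section \ref{sec:proofs} contains the proofs.

\subsection{Notation}

We write $\chi(x)=x$ for the identity on job sizes and $\iota(t)=t$ for the
identity on times. Empty sums are zero and $\inf\emptyset=\infty$. The space
$\sM$ of finite nonnegative Borel measures on $[0,\infty)$ has the weak
topology, and $\la f,\xi\ra=\int f\,d\xi$. The symbol $\Rightarrow$ denotes
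convergence in distribution. For processes it refers, as does tightness, to the
Skorohod $J_1$-topology on $[0,\infty)$. The reflection map
$$
\Gamma(f)(t)=f(t)-\inf_{s\le t}\,(f(s)\wedge0)
=f(t)\vee\sup_{s\le t}\,(f(t)-f(s))
$$
is Lipschitz for the uniform norm on each $[0,T]$. We write $O_P(g^r)$ for
random variables that are tight after division by $g^r$, and $f\asymp g$ if $f/g$
is bounded away from zero and infinity. Standard facts on regular variation are
taken from \cite{BGT}.

\section{Stochastic Model for an SRPT Queue}\label{sec:model}

We use the model of \cite{GKP}.

\paragraph{Initial condition.} At time zero there is a finite random number of
jobs, each with a finite and strictly positive service time.

\paragraph{Stochastic primitives.} Further jobs arrive at times
$0<T_1\le T_2\le\cdots$, and $E(t)$ counts the arrivals in $(0,t]$. The
interarrival times $\tau_i=T_{i+1}-T_i$ are i.i.d.\ with mean
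$1/\alpha\in(0,\infty)$ and finite standard deviation $a$. The job arriving at
$T_i$ has service time $v_i>0$. The $v_i$ are i.i.d.\ with law $\nu$ and finite
mean $1/\beta$, and $\rho=\alpha/\beta$. The initial condition, $T_1$,
$\{\tau_i\}$, and $\{v_i\}$ are independent.

\paragraph{Evolution of the residual service times.} While the system is
nonempty, the smallest residual service time decreases at unit rate and the
others are constant. Ties go to the earlier arrival. A job leaves when its
residual service time is zero.

\paragraph{Measure-valued state descriptor.} The measure $\sZ(t)\in\sM$ has a
unit atom at the residual service time of each job present at time $t$. The
queue length is $Z(t)=\la1,\sZ(t)\ra$ and the workload is
$W(t)=\la\chi,\sZ(t)\ra$.

\section{Heavy Traffic Limit Theorems}\label{sec:results}

Consider models indexed by a sequence of numbers $r\to\infty$, with a
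superscript $r$ on the objects of the $r$th model. From now on
$\alpha,a\in(0,\infty)$ and $\gamma\in\R$ are limiting parameters, $\nu$ is a
law on $(0,\infty)$ with mean $1/\alpha$, and $x_0=1/(4\alpha)$. We always assume
that
\begin{equation}\label{eq:exog}
\alpha^r\to\alpha,\qquad a^r\to a,\qquad
r^{-1}\big(E^r(r^2\cdot)-\alpha^rr^2\iota\big)\Rightarrow E^*(\cdot),
\end{equation}
where $E^*$ is a driftless Brownian motion with variance parameter $a^2\alpha^3$,
and that
\begin{equation}\label{eq:HT}
r(1-\rho^r)\to\gamma .
\end{equation}
Except in Theorem \ref{thm:lln}, we also assume that
\begin{equation}\label{eq:service}
\nu^r\to\nu\hbox{ weakly}\qquad\hbox{and}\qquad
\la\chi^2,\nu^r\ra\to\la\chi^2,\nu\ra<\infty .
\end{equation}
These three assumptions are made in \cite{GKP}. Some statements involve
fluctuations on time scales shorter than $r^2$, and for those we assume that
\begin{equation}\label{eq:UI}
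\hbox{the random variables $(\tau_1^r)^2$ are uniformly integrable.}
\end{equation}
This holds, for example, if the interarrival times are rescalings of one
distribution with finite variance.

Let $m^r(x)=\beta^r\la\chi1_{(x,\infty)},\nu^r\ra$, and recall \eqref{eq:lq} and
\eqref{eq:MN}. When $\nu^r=\nu$ we write $m$ and $\ell$ for $m^r$ and $\ell^r$.
Under \eqref{eq:service}, let $V^*$ be a driftless Brownian motion starting from
zero with variance parameter $\sigma^2=\alpha(a^2+\Var\,\nu)$. Put
$R_u=\Gamma(V^*-(\gamma+u)\iota)$ for $0\le u<\infty$, and $R_\infty=0$.

Fix arbitrary constants $c^r>0$ and define $\tsZ^r(t)\in\sM$ by
$$
\la f,\tsZ^r(t)\ra=\frac{c^r}{r}\,\la f(\cdot/c^r),\sZ^r(r^2t)\ra .
$$
Its total mass is $\tZ^r(t)=c^rZ^r(r^2t)/r$, and its first moment is the
diffusion scaled workload $\What^r(t)=W^r(r^2t)/r$. The limit will be determined
by a nonincreasing right continuous function $u:(0,\infty)\to[0,\infty]$ such
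that
\begin{equation}\label{eq:P}
r\,m^r(c^ry)\to u(y)\qquad\hbox{at each continuity point $y$ of $u$.}
\end{equation}
By Helly's theorem, such a function always exists along a subsequence. Let
$y_*=\inf\{y:u(y)<\infty\}$. The assumption on the initial conditions is
\begin{equation}\label{eq:I}
(\tsZ^r(0),\What^r(0))\Rightarrow(\sZ_0,W_0),\qquad
\sZ_0\big(\{0\}\cup(0,y_*)\big)=0\quad\hbox{a.s.}
\end{equation}
Take $(\sZ_0,W_0)$ independent of $V^*$, let $W^*=\Gamma(W_0+V^*-\gamma\iota)$,
and for $y>0$ let
$$
W_y^*=\begin{cases}
\Gamma\big(\la\chi1_{[0,y]},\sZ_0\ra+V^*-(\gamma+u(y))\iota\big),&u(y)<\infty,\\
0,&u(y)=\infty.\end{cases}
$$

\begin{theorem}\label{thm:main}
Assume \eqref{eq:exog}--\eqref{eq:service}.
\begin{enumerate}
\item[\rm(i)] If \eqref{eq:E}, \eqref{eq:P}, and \eqref{eq:I} hold, then
$(\tsZ^r,\What^r)\Rightarrow(\sZ^*,W^*)$. Here $\sZ^*$ is the continuous
$\sM$-valued process that does not charge the origin and satisfies
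$\la\chi1_{[0,y]},\sZ^*(t)\ra=W^*_y(t)$ for every $t$ and almost every $y$. In
particular,
$$
\tZ^r(\cdot)\Rightarrow Z^*(\cdot)=\int_0^\infty W^*_y(\cdot)\,\frac{dy}{y^2}.
$$
\item[\rm(ii)] Let the systems start empty and satisfy \eqref{eq:UI}. Then
$\{\tZ^r\}$ is tight if and only if \eqref{eq:E} holds. Moreover, the following
are equivalent: {\rm(a)} $\tsZ^r$ converges in distribution;
{\rm(b)} $(\tZ^r,\What^r)$ converges in distribution; {\rm(c)} \eqref{eq:E}
holds, and \eqref{eq:P} holds for some $u$.
\end{enumerate}
\end{theorem}

If $c^r=1$, then \eqref{eq:E} is automatic, since $M^r(s)\le s/x_0$. The main
theorem of \cite{GKP} is the case in which $u=\infty$ below $x^*$ and $u=0$ above
$x^*$; the latter is an additional hypothesis there. For a fixed distribution,
Theorem \ref{thm:main} gives the following classification.

\begin{corollary}\label{cor:rv}
Let $r$ range over all of $(1,\infty)$, with hypotheses and conclusions
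understood along every sequence $r\to\infty$. Assume
\eqref{eq:exog}--\eqref{eq:UI}, that $\nu^r=\nu$, and that the systems start
empty. There are constants $c^r$ for which $(\tZ^r,\What^r)$ has a limit with
nonzero first component if and only if $\ell$ is regularly varying with an index
$\omega\in[0,1)$. In that case one may take $c^r=\ell(r)$. Then
$u(y)=y^{-1/\omega}$ if $\omega>0$, and $\sZ^*=W^*\delta_1$ if $\omega=0$.
\end{corollary}

Bounded supports and rapidly varying tails give $\omega=0$, and a tail of index
$-\kappa<-2$ gives $\omega=1/(\kappa-1)$. So the limits found in
\cite{GKP,P,JP,BBP} hold without continuity of $\nu$, and up to constants no
others occur in the setting of the corollary. The next theorem describes the
queue length whether or not such a limit exists.

\begin{theorem}\label{thm:fdd}
Assume \eqref{eq:exog}--\eqref{eq:UI}, and let the systems start empty. Define
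$Q^r$ by \eqref{eq:Q}. For all $t_1,\dots,t_k>0$ and bounded continuous
$f:\R^k\to\R$,
$$
\E f\Big(\frac{Z^r(r^2t_1)}{N^r},\dots,\frac{Z^r(r^2t_k)}{N^r}\Big)
-\E f\Big(\frac{Q^r(t_1)}{N^r},\dots,\frac{Q^r(t_k)}{N^r}\Big)\to0 .
$$
For each $t>0$,
$\lim_{A\to\infty}\liminf_{r}\P(A^{-1}\le Z^r(r^2t)/N^r\le A)=1$. Furthermore,
$N^r/\log^2r\to\infty$.
\end{theorem}

Convergence at fixed times is strictly weaker than convergence of processes,
even when the limit is continuous. For an example, let $c^r=r^{1/3}$ and
$\nu^r=(1-g^r/r)\delta_1+(g^r/r)\delta_{c^r}$, where $g^r\to\infty$ and
$g^r\le\log^2r$. By Theorem \ref{thm:fdd}, the finite dimensional distributions
of $\tZ^r$ converge to those of $W^*$. However,
$(c^r/r)M^r(\eps r)\asymp\eps+(\log r)/g^r$, so the processes converge if and only
if $g^r/\log r\to\infty$.

Our last theorem allows infinite variance. Let $v$ have law $\nu$, and put
$$
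D(x)=a^2+\Var(v\wedge x),\qquad h(x)=\frac{\alpha D(x)}{2m(x)},\qquad
L^r=\int_{x_0}^{\ell(r)}h(x)\,\frac{dx}{x^2}.
$$

\begin{theorem}\label{thm:lln}
Assume \eqref{eq:exog}, \eqref{eq:HT}, and \eqref{eq:UI}, and let the systems
start empty. Suppose that $\nu^r=\nu$ and that $\bar F(x)=\nu((x,\infty))$ is
regularly varying of index $-\kappa$, where $1<\kappa\le2$. If
$t^r\asymp r^2D(\ell(r))$, then
$$
Z^r(t^r)/L^r\to1\qquad\hbox{in probability.}
$$
If $\kappa<2$, then $r^2D(\ell(r))\asymp r\ell(r)$ and
$L^r\sim\log r/(\kappa(2-\kappa))$.
\end{theorem}

For a Pareto tail with $\kappa=2$, one finds $L^r\sim\frac14\log^2r$. If
$\kappa=2$ and the variance is finite, the time scale is $r^2$. The scaled
workload then still converges to a reflected Brownian motion, but the queue
length is asymptotically deterministic. We do not treat infinite variance without
regular variation.

\section{Proofs}\label{sec:proofs}

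All estimates are for sufficiently large $r$, and we usually omit the superscript
$r$ on unscaled random objects. The letters $C$ and $\theta$ denote positive
finite constants that may change from line to line. They do not depend on $r$, on
job sizes, or on the scales under consideration. Assumptions \eqref{eq:exog} and
\eqref{eq:HT} are always in force. They imply that $T_1/r^2\to0$ in probability.
Assumption \eqref{eq:service} is in force from Proposition \ref{prop:fclt} to the
end of Section \ref{sec:fdd}.

\subsection{Estimates for Load Related Processes}

For $x>0$, let $Z_x(t)=\la1_{[0,x]},\sZ(t)\ra$ and
$$
W_x(t)=\la\chi1_{[0,x]},\sZ(t)\ra,\qquad
V_x(t)=\sum_{i=1}^{E(t)}v_i1_{\{v_i\le x\}},\qquad Y_x=\Gamma(V_x-\iota).
$$
Let $X_{x,i}=v_i1_{\{v_i\le x\}}-\tau_i$ and
$$
U_{x,n}=\max_{1\le k\le n}\sum_{i=k}^{n-1}X_{x,i},\qquad
G_n=\max_{1\le k\le n}\sum_{i=k}^{n-1}(2x_0-\tau_i),
$$
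with $U_{x,0}=G_0=0$. From the formula for $\Gamma$,
\begin{equation}\label{eq:YU}
U_{x,n}\le Y_x(T_n)\qquad\hbox{and}\qquad Y_x(t)\le U_{x,E(t)}+x .
\end{equation}
Suppose $\xi\in\sM$ does not charge the origin, and $f$ is $C^1$ with $f'$ of
compact support. Since $\int_w^\infty(f(x)-xf'(x))x^{-2}dx=f(w)/w$, Fubini's
theorem gives
\begin{equation}\label{eq:parts}
\la f,\xi\ra=\int_0^\infty\big(f(x)-xf'(x)\big)\la\chi1_{[0,x]},\xi\ra\,\frac{dx}{x^2}.
\end{equation}
In particular $Z(t)=\int_0^\infty W_x(t)x^{-2}dx$. In the same way,
\begin{equation}\label{eq:parts2}
\int_0^yW_x(t)\,\frac{dx}{x^2}=\la(1-\chi/y)^+,\sZ(t)\ra\le Z_y(t).
\end{equation}

The first lemma is deterministic. Part (i) is the comparison used in \cite{BBP},
and part (ii) refines an argument of \cite{GKP}. An {\em $x$-crossing} is a time
at which some residual service time reaches $x$ from above.

\begin{lemma}\label{lem:path}
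For $x>0$ and $t\ge0$,
\begin{enumerate}
\item[\rm(i)] $0\le W_x(t)-\Gamma(W_x(0)+V_x-\iota)(t)\le x$, and so
$Y_x\le W_x\le W_x(0)+Y_x+x$;
\item[\rm(ii)] $Z_{x_0}(t)\le2Z_{x_0}(0)+3+G_{E(t)}/x_0$.
\end{enumerate}
\end{lemma}

\begin{pf}
Both processes in the difference in (i) jump with $V_x$ and decrease at unit rate
while positive. In addition, $W_x$ jumps by $x$ at each $x$-crossing $s$. Just
before $s$ a job larger than $x$ is in service, so $W_x(s-)=0$. The difference is
therefore nonnegative, is nonincreasing between crossings, and jumps from $0$ to
$x$ at a crossing.

For (ii), suppose $Z_{x_0}(t)>0$. Let $s$ be the last time in $[0,t]$ with
$W_{x_0}(s-)=0$, where $W_{x_0}(0-)=0$. There is no $x_0$-crossing in $(s,t]$. If
there is no arrival in $[s,t]$, then $Z_{x_0}(t)\le Z_{x_0}(0)+1$. Otherwise let
$k,\dots,n=E(t)$ be the arrivals in $[s,t]$, so that
$Z_{x_0}(t)\le Z_{x_0}(0)+2+n-k$. During $[T_k,T_n)$ the server is busy with at
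most $Z_{x_0}(0)+1+n-k$ jobs, each of size at most $x_0$. Hence
$$
G_n\ge2x_0(n-k)-(T_n-T_k)\ge x_0\big(n-k-Z_{x_0}(0)-1\big),
$$
and (ii) follows.
\end{pf}

The next lemma combines Kingman's bound \cite{K64} with a time reversal.

\begin{lemma}\label{lem:king}
Let $X_i=\phi(v_i,\tau_i)\le x$ have mean $-d<0$ and finite variance, where
$x>0$, and put $\lambda=x^{-1}\wedge\big(d/(2\E X_1^2)\big)$. Let $n^*$ be a
constant or $E(t)$. For $n\ge0$ and $z\in\R$,
$$
\P\Big(\sum_{i=k}^{n^*-1}X_i>z\hbox{ for some }1\le k\le n^*-n\Big)
\le e^{-\lambda(z+nd/2)}.
$$
\end{lemma}

\begin{pf}
The event $\{n^*=j\}$ is unchanged when the pairs $(v_i,\tau_i)_{i<j}$ are put in
reverse order. So the probability is at most
$\P(\sup_{k\ge n}\sum_{i\le k}X_i>z)$. Since $e^y\le1+y+y^2$ for $y\le1$, we have
$\E e^{\lambda X_1}\le e^{-\lambda d/2}$. Now apply the maximal inequality to the
supermartingale $\exp(\lambda\sum_{i\le k}X_i)$, $k\ge n$.
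\end{pf}

Because $2x_0=1/(2\alpha)$, the lemma shows that $G_n$ and $G_{E(t)}$ have
exponential tails, uniformly in $r$, $n$, and $t$. By a union bound, for each $T$,
\begin{equation}\label{eq:G}
\sup_{t\le T}G_{E(r^2t)}=O_P(\log r).
\end{equation}
Next, $d(x):=-\E X_{x,1}=(1/\rho^r-1+m^r(x))/\beta^r$. Fix $j_0\in\N$ such that
$\eps_0=2^{-j_0}$ satisfies $|1/\rho^r-1|\le1/(2\eps_0r)$ for large $r$. Then
\begin{equation}\label{eq:drift}
\tfrac12m^r(x)\le\beta^rd(x)\le\tfrac32m^r(x)
\qquad\hbox{for }x_0\le x<\ell^r(\eps_0r).
\end{equation}
Define the centered loads
$$
V^\circ(t)=\sum_{i=1}^{E(t)}v_i-\rho^rt,\qquad
V_x^\circ(t)=V_x(t)-\rho^r(1-m^r(x))t.
$$

\begin{proposition}\label{prop:fclt}
Assume \eqref{eq:service}, and let $m^r(x^r)\to0$.
\begin{enumerate}
\item[\rm(i)] $r^{-1}V^\circ(r^2\cdot)\Rightarrow V^*$ and
$r^{-1}(V^\circ-V^\circ_{x^r})(r^2\cdot)\Rightarrow0$.
\item[\rm(ii)] Assume \eqref{eq:UI} and let $\delta>0$. Take a fixed number of
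disjoint deterministic intervals in $[\delta r^2,\infty)$ whose lengths tend to
infinity. The increment processes of $V^\circ$ on these intervals, each brought to
$[0,1]$ by Brownian scaling, converge jointly to independent copies of $V^*$. Those
of $V^\circ-V^\circ_{x^r}$ converge to zero.
\end{enumerate}
\end{proposition}

\begin{pf}
The first limit is the classical one for the load; see \cite{IW} and
\cite[Proposition 4.1]{GKP}. By \eqref{eq:service}, the $v_1^2$ are uniformly
integrable. Since $\E[v_1^2;v_1>x]\le A\,\E[v_1;v_1>x]+\E[v_1^2;v_1>A]$ for every
$A$, we get $\E[v_1^2;v_1>x^r]\to0$. The second limit now follows from
Kolmogorov's inequality and \eqref{eq:exog}.

For (ii), restart the primitives at the first arrival after the left endpoint of
an interval. With probability tending to one $T_1\le\delta r^2$, and then the wait
for this arrival has mean at most $\E\tau_1^2/\E\tau_1\le C$, by Lorden's
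inequality \cite{Lor}. So the wait is negligible. The restarted sequence is
i.i.d.\ and independent of the load increments on the earlier intervals. By
\eqref{eq:service} and \eqref{eq:UI}, it satisfies the Lindeberg condition on every
scale tending to infinity. Hence the functional central limit theorem for renewal
processes, and then (i), apply to it with the length of the interval in place of
$r^2$.
\end{pf}

We will also use the following form of Talagrand's inequality, due to Klein and
Rio \cite[Theorem 1.1(c)]{KR}.

\begin{proposition}\label{prop:KR}
Let $\zeta_1,\dots,\zeta_n$ be independent, and let $\mathcal F$ be a finite set
of $n$-tuples $(f_i)$ of measurable functions with $|f_i|\le B$ and
$\E f_i(\zeta_i)=0$. Put $F=\max_{\mathcal F}\sum_if_i(\zeta_i)$ and
$\mathsf v=\max_{\mathcal F}\sum_i\E f_i(\zeta_i)^2$. For $z>0$,
$$
\P(F\ge\E F+z)\le\exp\Big(-\frac{z^2}{2\mathsf v+4B\,\E F+3Bz}\Big).
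$$
\end{proposition}

\subsection{Uniform Bounds on the Number of Small Jobs}

By \eqref{eq:service}, $xm^r(x)\le C$. Therefore
\begin{equation}\label{eq:lin}
\ell^r(s)\le Cs\quad\hbox{and}\quad q^r(s)\ge\theta\qquad\hbox{for }s\ge1 .
\end{equation}
In this subsection $s_j=2^{-j}r$ and $\ell_j=\ell^r(s_j)$. Over a period of length
$r^2$, the workload below $\ell_j$ can be as large as a multiple of $js_j$. The
point of the next proof is that this cannot happen on many scales at once.

\begin{lemma}\label{lem:upper}
For each $T>0$ there are random variables $\Xi^r=O_P(1)$ such that, for all
$0<\eps\le\eps_0^2$,
$$
\sup_{t\le T}\int_{x_0}^{\ell^r(\eps r)}Y_x(r^2t)\,\frac{dx}{x^2}
\le\Xi^rM^r(2\sqrt\eps\,r).
$$
\end{lemma}

\begin{pf}
Let $J$ be the largest integer with $\ell_J>x_0$, and consider $j_0\le j\le J$.
Then $s_j>1$, because $m^r\le1$. For a constant $A$, let
$$
X^j_i=v_i1_{\{v_i<\ell_j\}}-\tau_i1_{\{\tau_i\le As_j\}},\qquad
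\xi_j(n)=\frac1{s_j}\max_{1\le k\le n}\sum_{i=k}^{n-1}X_i^j,\qquad\xi_j(0)=0 .
$$
By \eqref{eq:YU} and \eqref{eq:lin},
\begin{equation}\label{eq:Yxi}
Y_x(t)\le s_j\big(\xi_j(E(t))+C\big)\qquad\hbox{for }x<\ell_j .
\end{equation}
For $x_0\le x<\ell_j$ we have $m^r(x)>1/s_j$. Letting $x\uparrow\ell_j$ in
\eqref{eq:drift} gives $\E X_1^j\le-1/(2\beta^rs_j)+\E\tau_1^2/(As_j)$. We may thus
fix $A$ and $\theta_0>0$ so that $\E X_1^j\le-\theta_0/s_j$. Put
$\bar X_i^j=X_i^j-\E X_i^j$. Since $v_i<\ell_j$ implies $s_j>v_i/C$, summing two
geometric series gives $\sum_j|X_i^j|/s_j\le C$. Hence
\begin{equation}\label{eq:bdd}
\sum_j|\bar X_i^j|/s_j\le C\qquad\hbox{and}\qquad\E(\bar X_i^j)^2\le C .
\end{equation}

Let $n_j=\lceil s_j^2\rceil$. Fix $l\in\{j_0,\dots,J\}$ and a block
$I=(n'-n_l,n']\cap\N$. We claim that for $z\ge0$,
\begin{equation}\label{eq:claim}
\P\Big(\max_{n\in I}\sum_{j=j_0}^l\xi_j(n)\ge Cl+z\Big)\le C^le^{-\theta z}.
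\end{equation}
For a vector $b=(b_{j_0},\dots,b_l)$ of positive integers, let $|b|=\sum_jb_j$ and
$$
F_b=\max_{(K_j)}\sum_{j=j_0}^l\frac1{s_j}\sum_{i\in K_j}\bar X_i^j,
$$
where $K_j$ ranges over the possibly empty integer intervals in
$(n'-(b_j+1)n_j,n']\cap\N$. Given $n\in I$, choose $b_j$ so that an interval
attaining $\xi_j(n)$ has length in $[(b_j-1)n_j,b_jn_j)$. That interval is an
admissible $K_j$, and the means of its terms add up to at most
$-\theta_0(b_j-1)s_j$. Thus
\begin{equation}\label{eq:peel}
\max_{n\in I}\sum_{j=j_0}^l\xi_j(n)\le\sup_b\big(F_b-\theta_0|b|\big)+\theta_0l .
\end{equation}
By Doob's inequality, $\E F_b\le C\sum_j\sqrt{b_j}$. This is at most
$\theta_0|b|/2+Cl$, and also at most $C|b|$. For a fixed choice of $(K_j)$, the
pair $(v_i,\tau_i)$ contributes $\sum_{j:i\in K_j}\bar X_i^j/s_j$ to the sum. By
\eqref{eq:bdd}, this term is bounded by $C$. As the $s_j$ are geometric, its
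variance is at most
$$
C\Big(\sum_{j:i\in K_j}s_j^{-1}\Big)^2\le4C\sum_{j:i\in K_j}s_j^{-2}.
$$
Summing over $i$ shows that $\mathsf v\le C|b|$. Proposition \ref{prop:KR} now
gives
$$
\P\big(F_b\ge\E F_b+\theta_0|b|/2+z\big)\le e^{-\theta(|b|+z)} .
$$
Summing over $b$ and using \eqref{eq:peel} proves \eqref{eq:claim}.

With probability tending to one, $E(r^2T)\le2\alpha Tr^2$. These indices are
covered by at most $C4^l$ blocks of length $n_l$. Apply \eqref{eq:claim} with
$z=wl$, sum over the blocks and over $l$, and let $w\to\infty$. With $C$ as in
\eqref{eq:Yxi}, it follows that
$$
\Xi:=\sup_{t\le T}\max_{j_0\le l\le J}\frac1l\sum_{j=j_0}^l
\big(\xi_j(E(r^2t))+C\big)=O_P(1).
$$
Given $\eps$, choose $k\ge j_0$ with $4^{-k-1}<\eps\le4^{-k}$. The intervals
$[\ell_{j+1},\ell_j)$, $2k\le j\le J$, cover $[x_0,\ell^r(\eps r))$, and
$s_j/\ell_{j+1}=2q^r(s_{j+1})$. So by \eqref{eq:Yxi}, the integral in the lemma is
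at most
$$
2\sum_{j=2k}^J\bar q^r(s_{j+1})\big(\xi_j(E(r^2t))+C\big).
$$
The sum of the last factor over $2k\le j\le l$ is at most
$\Xi l\le2\Xi(l-k+1)$, and $\bar q^r(s_{j+1})$ is nonincreasing in $j$. Summation
by parts therefore bounds the last display by
$4\Xi\sum_{j\ge k}\bar q^r(s_{j+1})\le4\Xi M^r(s_k)/\log2$. Finally,
$s_k\le2\sqrt\eps\,r$.
\end{pf}

The next lemma shows that this bound has the right form. The proof searches for a
large fluctuation on a slow scale, then searches on faster scales while the first
fluctuation persists.

\begin{lemma}\label{lem:lower}
Assume \eqref{eq:UI}. There is $p>0$ such that for every $\delta>0$ there is
$\eps>0$ with
$$
\liminf_{r\to\infty}\P\Big(\sup_{t\le\delta}Z(r^2t)\ge p\,M^r(\eps r)\Big)\ge p .
$$
\end{lemma}

\begin{pf}
For $1\le s\le r$, call the random walk with steps $X_{\ell^r(s),i}$ the
{\em $s$-walk}. As $m^r(\ell^r(s))\le1/s$, its steps have mean at least $-C/s$.
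Their variances lie between $(a^r)^2$ and $C$, and their squares are uniformly
integrable. By Kolmogorov's inequality, we can fix $A$ so that with probability
at least $1/2$ the $s$-walk stays above $-As/2$ for $2s^2$ steps. By the Lindeberg
central limit theorem, there are then $p_0\in(0,1)$ and $s_*\ge1$ such that, for
$s_*\le s\le r$, a block of $\lceil s^2\rceil$ steps has sum at least $As$ with
probability at least $p_0$. Fix $\theta_1\in(0,1]$ with $p_0^{\theta_1}\ge1/2$.

Choose $k\in\N$ with $2\cdot4^{-k}<\alpha\delta$, and put $\eps=2^{-k}$. Let $J$ now
be the largest integer with $s_J\ge s_*$, and write $q_j=q^r(s_j)$. Let
$k_1<\dots<k_I=J$ be those $j\in(k,J]$ for which $q_j=\max_{j\le j'\le J}q_{j'}$.
Put $k_0=k$ and $d_i=k_i-k_{i-1}$. We have $q^r(s)\le2q_j$ on $[s_j,s_{j-1}]$. For
$s\le s_J$ we have $q^r(s)\le s/x_0$, while $s_J<2s_*$ and $q_J\ge\theta$ by
\eqref{eq:lin}. Consequently,
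\begin{equation}\label{eq:records}
M^r(\eps r)\le C\sum_{j=k+1}^J\max_{j\le j'\le J}q_{j'}=C\sum_{i=1}^Id_iq_{k_i},
\end{equation}
where $C$ does not depend on $k$.

Read the pairs $(v_n,\tau_n)$ in order, in $I$ consecutive stages. Stage $i$
consists of at most $2^{d_i}$ trials. A trial reads $\lceil\theta_1d_i\rceil$
blocks of $\lceil s_{k_i}^2\rceil$ pairs, and succeeds if the $s_{k_i}$-walk gains
at least $As_{k_i}$ on every block. The stage ends after its first success or its
last trial, at a stopping time $n_i$. Each trial succeeds with conditional
probability at least $p_02^{-d_i}$, so the stage has a success with probability at
least $p_1=1-e^{-p_0}$. The length of stage $i$ is at most
$$
2^{d_i}d_i\cdot2s_{k_i}^2=2d_i2^{-d_i}s_{k_{i-1}}^2\le s_{k_{i-1}}^2 .
$$
Hence $n_I-n_i\le2s_{k_i}^2$ and $n_I\le2s_k^2$.

Let $B_i$ be the event that stage $i$ has a success, and that during the
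$2s_{k_i}^2$ steps after $n_i$ the $s_{k_i}$-walk does not fall more than
$As_{k_i}/2$ below its value at $n_i$. Then $\P(B_i)\ge p_1/2$. Put
$t'=T_{n_I+1}$ and $w_i=\theta_1Ad_is_{k_i}/2$. On $B_i$, \eqref{eq:YU} and Lemma
\ref{lem:path} give $W_x(t')\ge w_i$ for all $x\ge\ell_{k_i}$. Since
$w_{i+1}/w_i\le d_{i+1}2^{-d_{i+1}}\le1/2$, the largest member of any set of the
$w_i$ is at least half of their sum. Therefore, by \eqref{eq:parts},
$$
Z(t')\ge\frac12\sum_i1_{B_i}\frac{w_i}{\ell_{k_i}}
=\frac{\theta_1A}4\sum_i1_{B_i}d_iq_{k_i}.
$$
The ratio $\sum_i1_{B_i}d_iq_{k_i}/\sum_id_iq_{k_i}$ lies in $[0,1]$ and has mean
at least $p_1/2$. It is thus at least $p_1/4$ with probability at least $p_1/4$.
By the choice of $k$, $\P(t'\le\delta r^2)\to1$. The lemma now follows from
\eqref{eq:records}.
\end{pf}

\subsection{Proof of the Main Theorem}

Since $m^r(x)\ge1-\beta^rx$, we have $\ell^r(\eps r)\ge2x_0$ for each $\eps>0$ and
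large $r$. By the usual property of generalized inverses, \eqref{eq:P} is
therefore equivalent to
\begin{equation}\label{eq:inv}
y^r_\eps:=\frac{\ell^r(\eps r)}{c^r}\longrightarrow
y_\eps:=\inf\{y:u(y)\le1/\eps\}\in[0,\infty]
\end{equation}
for all $\eps>0$ outside a countable set. We use only such $\eps$. Note that
$y_\eps\downarrow y_*$ as $\eps\downarrow0$, and that
$\eps/y_\eps^r=(c^r/r)q^r(\eps r)\le(c^r/r)M^r(2\eps r)/\log2$. So if \eqref{eq:E}
also holds, then for small $\eps$,
\begin{equation}\label{eq:conseq}
y_\eps>0,\qquad\lim_{\eps'\downarrow0}\frac{\eps'}{y_{\eps'}}=0,\qquad
\int_0^\eps\frac{d\eps'}{y_{\eps'}}<\infty,\qquad\frac{c^r\log r}{r}\to0 .
\end{equation}
The third statement uses Fatou's lemma. The fourth holds because
$M^r(\eps r)\ge\theta\log(\eps r)$, by \eqref{eq:lin}.

\medskip
\begin{pf}[Proof of Theorem \ref{thm:main}(i)]
By the Skorohod representation theorem, we may assume that
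$(r^{-1}V^\circ(r^2\cdot),\tsZ^r(0),\What^r(0))$ converges almost surely to
$(V^*,\sZ_0,W_0)$. Then $\What^r\to W^*$ locally uniformly. Fix $T$, let
$\|\cdot\|$ be the uniform norm on $[0,T]$, and put
$\tW^r_y(t)=\la\chi1_{[0,y]},\tsZ^r(t)\ra=W_{c^ry}(r^2t)/r$. We will show that
\begin{equation}\label{eq:goal}
\sup_{t\le T}\int_0^\infty|\tW^r_y(t)-W_y^*(t)|\,\frac{dy}{y^2}\to0
\qquad\hbox{in probability.}
\end{equation}

First consider large sizes. For almost every $y>y_*$, the function $u$ is finite
and continuous at $y$, and $\sZ_0(\{y\})=0$ a.s. Fix such a $y$ and let $x=c^ry$,
so that $m^r(x)\to0$. By Lemma \ref{lem:path}, $\tW^r_y$ is within $c^ry/r\to0$ of
$$
\Gamma\Big(\tW_y^r(0)+r^{-1}V_x^\circ(r^2\cdot)
-\big(r(1-\rho^r)+\rho^rrm^r(x)\big)\iota\Big).
$$
By Proposition \ref{prop:fclt}(i), $\|\tW^r_y-W^*_y\|\to0$ in probability. These
norms are bounded by $\|\What^r\|+\|W^*\|$, since $\la\chi,\sZ_0\ra\le W_0$. As
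$y^r_\eps\to y_\eps\ge y_*$ and $y_\eps>0$, bounded convergence gives
\begin{equation}\label{eq:large}
\int_{y^r_\eps}^\infty\|\tW^r_y-W^*_y\|\,\frac{dy}{y^2}\to0
\qquad\hbox{in probability.}
\end{equation}

Next consider small sizes. Let $H^r_\eps=\la(1-\chi/y^r_\eps)^+,\tsZ^r(0)\ra$.
Since $\ell^r(\eps r)\ge2x_0$, we have $(c^r/r)Z_{x_0}(0)\le2H^r_\eps$. Split the
integral of $W_x(r^2t)x^{-2}$ over $(0,\ell^r(\eps r))$ at $x_0$. Below $x_0$, use
\eqref{eq:parts2}, Lemma \ref{lem:path}(ii), and \eqref{eq:G}. Above $x_0$, use
$W_x\le W_x(0)+Y_x+x$, together with \eqref{eq:parts2}, Lemma \ref{lem:upper}, and
\eqref{eq:lin}. The result is
$$
\sup_{t\le T}\int_0^{y_\eps^r}\tW^r_y(t)\,\frac{dy}{y^2}
\le5H^r_\eps+\frac{c^r}r\,\Xi^rM^r(2\sqrt\eps\,r)+\frac{c^r}r\,O_P(\log r).
$$
As $r\to\infty$, $H^r_\eps\to\la(1-\chi/y_\eps)^+,\sZ_0\ra$, which tends to zero
with $\eps$ by \eqref{eq:I}. By \eqref{eq:E} and \eqref{eq:conseq}, for each
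$\eta>0$,
\begin{equation}\label{eq:small}
\lim_{\eps\downarrow0}\limsup_{r\to\infty}
\P\Big(\sup_{t\le T}\int_0^{y_\eps^r}\tW^r_y(t)\,\frac{dy}{y^2}>\eta\Big)=0 .
\end{equation}
For $\eps'<\eps$, \eqref{eq:large} shows that the integral of $W_y^*y^{-2}$ over
$(y_{\eps'},y_\eps)$ is the uniform limit in probability of the integral of
$\tW^r_yy^{-2}$ over $(y^r_{\eps'},y^r_\eps)$. Let $\eps'\downarrow0$, and recall
that $W^*_y=0$ for $y<y_*$. Then \eqref{eq:small} yields
\begin{equation}\label{eq:smallstar}
\lim_{\eps\downarrow0}\,\sup_{t\le T}\int_0^{y_\eps}W^*_y(t)\,\frac{dy}{y^2}=0,
\end{equation}
in probability and hence, by monotonicity, almost surely. Together,
\eqref{eq:large}--\eqref{eq:smallstar} prove \eqref{eq:goal}.

By \eqref{eq:smallstar} and bounded convergence, $t\mapsto W^*_\cdot(t)$ is
continuous in $L^1(y^{-2}dy)$. Also $W^*_y(t)$ is nondecreasing in $y$, so
$W^*_{0+}(t)=0$. Thus $\sZ^*(t)(dy)=y^{-1}d_yW^*_{y+}(t)$ defines a measure on
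$(0,\infty)$ with finite total mass $Z^*(t)$. The functions $f$ in
\eqref{eq:parts} determine weak convergence. So convergence of truncated first
moments in $L^1(y^{-2}dy)$ implies convergence in $\sM$. Hence $\sZ^*$ is
continuous. Along any subsequence on which \eqref{eq:goal} holds almost surely,
$\tsZ^r(t_r)\to\sZ^*(t)$ whenever $t_r\to t$ in $[0,T]$. This is uniform
convergence on $[0,T]$, and (i) follows.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:main}(ii)]
If \eqref{eq:E} holds, then Helly's theorem and (i) show that $\{\tZ^r\}$ is
relatively compact, hence tight. Conversely, let $\{\tZ^r\}$ be tight. Since
$\tZ^r(0)=0$, for every $\eta>0$ there is $\delta>0$ with
$\limsup_r\P(\sup_{t\le\delta}\tZ^r(t)>\eta)<p$, where $p$ is from Lemma
\ref{lem:lower}. That lemma then gives an $\eps$ with
$\limsup_r(c^r/r)M^r(\eps r)\le\eta/p$. This proves \eqref{eq:E}.

By (i), (c) implies (a) and (b). Each of (a) and (b) implies tightness of
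$\{\tZ^r\}$, and so \eqref{eq:E}. It remains to show that in either case all
subsequential limits $u$ in \eqref{eq:P} coincide. Here $W^*_y=R_{u(y)}$. In case
(a), the law of $\sZ^*$ determines $\E R_{u(y)}(1)$ for almost every $y$. This mean
is strictly decreasing in $u(y)$, so $u$ is determined.

In case (b), the formula for $\Gamma$ gives $R_w=\Gamma(W^*-w\iota)$ for $w\ge0$.
So $Z^*$ is a measurable function of $W^*$. If $u$ and $u'$ yield the same law of
$(Z^*,W^*)$, then for each $t$,
$$
\int_0^\infty R_{u(y)}(t)\,\frac{dy}{y^2}=\int_0^\infty R_{u'(y)}(t)\,\frac{dy}{y^2}
\qquad\hbox{a.s.}
$$
By the Cameron--Martin theorem, this identity remains true with $\gamma=0$. In
that case $\E R_w(t)\le C/(1+w)$, so both sides have finite mean, because
$$
\int_0^\infty\frac{dy}{(1+u(y))y^2}=\int_0^\infty\frac{d\eps}{(1+\eps)^2y_\eps}<\infty
$$
by \eqref{eq:conseq}. Spitzer's formula
$\E R_w(t)=\int_0^t\E(V^*(s)/s-w)^+ds$ shows that the mean of the left side is
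$\int_0^t\E\Psi(V^*(s)/s)\,ds$, where $\Psi(z)=0$ for $z\le0$ and
$$
\Psi(z)=\int_0^\infty(z-u(y))^+\frac{dy}{y^2}=\int_0^z\frac{dw}{y_{1/w}},\qquad z>0 .
$$
Hence $\int_0^\infty\Psi(z)e^{-sz^2/(2\sigma^2)}dz$ is finite and is the same for
$u$ and $u'$, for almost every $s>0$. Uniqueness of Laplace transforms determines
$\Psi$, and so $u=u'$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:rv}]
Let $\ell$ be regularly varying of index $\omega\in[0,1)$, and let $c^r=\ell(r)$.
Then \eqref{eq:inv} holds with $y_\eps=\eps^\omega$. Also $q^r$, which does not
depend on $r$, is regularly varying of index $1-\omega>0$, and so is asymptotic to
its running maximum. Karamata's theorem gives
$(c^r/r)M^r(\eps r)\to\eps^{1-\omega}/(1-\omega)$, so Theorem \ref{thm:main}(i)
applies.

Conversely, suppose there is a nonzero limit. By Theorem \ref{thm:main}(ii),
\eqref{eq:E} and \eqref{eq:P} hold along every sequence, and interleaving two
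sequences shows that $u$ is always the same. As $u\not\equiv\infty$, we have
$0<y_\eps<\infty$ for small $\eps$. Given $z>0$, choose a small $\eps$ such that
\eqref{eq:inv} holds at $\eps$ and at $z\eps$. Then
$\ell(zs)/\ell(s)\to y_{z\eps}/y_\eps\in(0,\infty)$ as $s\to\infty$. So $\ell$ is
regularly varying of some index $\omega\ge0$, and $y_\eps$ is a constant multiple
of $\eps^\omega$. By \eqref{eq:conseq}, $\omega<1$.
\end{pf}

\subsection{Proof of the Brownian Approximation}\label{sec:fdd}

For $x\ge x_0$ and $t>0$, let
$$
\xi^r_x(t)=(r^{-1}+m^r(x))\,Y_x(r^2t),\qquad
\eta^r_x(t)=(1+rm^r(x))\,R_{rm^r(x)}(t).
$$

\begin{lemma}\label{lem:merge}
Assume \eqref{eq:UI}. For $i=1,\dots,k$, let $t_i>0$ and $m^r(x_i^r)\to0$; the
$t_i$ need not be distinct. Every subsequence has a further subsequence along
which $(\xi^r_{x_i^r}(t_i))_{i\le k}$ and $(\eta^r_{x_i^r}(t_i))_{i\le k}$ converge
in distribution to the same limit.
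\end{lemma}

\begin{pf}
Write $x_i=x_i^r$ and $s_i=(r^{-1}+m^r(x_i))^{-1}$, so that $s_i\to\infty$. Pass
to a subsequence along which all ratios $s_i/s_{i'}$ converge in $[0,\infty]$ and
$rm^r(x_i)\to u_i\in[0,\infty]$. If $u_i<\infty$, Proposition \ref{prop:fclt}(i)
shows that $\xi^r_{x_i}(t_i)\Rightarrow(1+u_i)R_{u_i}(t_i)$, jointly with
$r^{-1}V^\circ(r^2\cdot)\Rightarrow V^*$.

Suppose $u_i=\infty$, so that $s_i/r\to0$. We have
$$
\xi^r_{x_i}(t_i)=\sup_{0\le w\le r^2t_i/s_i^2}
\frac{V_{x_i}(r^2t_i)-V_{x_i}(r^2t_i-s_i^2w)-s_i^2w}{s_i}.
$$
Fix $H>0$. With probability tending to one, for every $w>H$ the numerator is at
most $x_i+\sum_{j=n'}^{n^*-1}X_{x_i,j}$, where $n^*=E(r^2t_i)$ and
$1\le n'\le n^*-\alpha Hs_i^2/2$. By \eqref{eq:drift} and $xm^r(x)\le C$, the
exponent in Lemma \ref{lem:king} satisfies $\theta/s_i\le\lambda\le1/x_i$. So the
probability that the numerator is positive for some $w>H$ is at most
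$e^{1-\theta H}+o(1)$. For $w\le H$, Proposition \ref{prop:fclt}(ii) shows that the
fraction differs from $B^r_i(w)-w$ by a uniformly vanishing error, where
$$
B_i^r(w)=\big(V^\circ(r^2t_i)-V^\circ(r^2t_i-s_i^2w)\big)/s_i .
$$
It also shows that $B^r_i$ converges to a copy $B_i$ of $V^*$.

We next identify the joint limit. Among indices with $u_i=\infty$, put $i$ and
$i'$ in the same class if $t_i=t_{i'}$ and $\lim s_i/s_{i'}\in(0,\infty)$. Within a
class, the $B^r_i$ are Brownian rescalings of each other. Choose one index from
each class, and fix a small $\delta>0$. For large $r$, the intervals
$[r^2t_i-Hs_i^2,\,r^2t_i-\delta s_i^2]$ of the chosen indices are disjoint from
each other. They are also disjoint from the set of times whose distance from each
of $0,r^2t_1,\dots,r^2t_k$ is at least $\delta r^2$. By Proposition
\ref{prop:fclt}(ii), the increments on these sets are asymptotically independent.
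Each of the processes $B^r_i$ and $r^{-1}V^\circ(r^2\cdot)$ has a continuous limit,
so its omitted increments are negligible as $\delta\downarrow0$. Thus $V^*$ and
the chosen $B_i$ are independent in the joint limit.

Letting $H\to\infty$, we see that $(\xi^r_{x_i}(t_i))_i$ converges to the vector
with entries $(1+u_i)R_{u_i}(t_i)$ if $u_i<\infty$, and $\sup_{w\ge0}(B_i(w)-w)$ if
$u_i=\infty$. The same argument, with the Brownian motion $rV^*(\cdot/r^2)$ in place
of the centered loads, gives the same limit for $(\eta^r_{x_i}(t_i))_i$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:fdd}]
By the Cauchy--Schwarz inequality on $[r^{1/3},r^{2/3}]$,
$$
\tfrac19\log^2r\le N^r\int_{r^{1/3}}^{r^{2/3}}(r^{-1}+m^r(x))\,dx
\le N^r\big(r^{-1/3}+\beta^r\E[v_1^2;v_1>r^{1/3}]\big).
$$
The last factor tends to zero, so $N^r/\log^2r\to\infty$.

Let $\mu^r$ be the probability measure on $[x_0,\infty)$ with density proportional
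to $(r^{-1}+m^r(x))^{-1}x^{-2}$. Then $Q^r(t)/N^r=\int\eta^r_x(t)\mu^r(dx)$. By Lemma
\ref{lem:path}, $0\le W_x-Y_x\le x\wedge W$. Use the bound $x$ for $x\le r$ and the
bound $W$ for $x>r$. Treat $x<x_0$ by \eqref{eq:parts2}, Lemma \ref{lem:path}(ii),
and \eqref{eq:G}. This gives
$$
\frac{Z(r^2t)}{N^r}=\int\xi_x^r(t)\,\mu^r(dx)+\frac{O_P(\log r)}{N^r},
$$
and the last term vanishes in probability.

For $x<\ell^r(\eps_0r)$, the $\xi^r_x(t)$ have uniformly exponential tails, by
\eqref{eq:YU}, \eqref{eq:drift}, and Lemma \ref{lem:king}. For all other $x$,
$\xi^r_x(t)\le(1+1/\eps_0)\What^r(t)$, which is tight. Hence
$\int(\xi^r_x(t)-A)^+\mu^r(dx)\to0$ in probability as $A\to\infty$, uniformly in
large $r$. The same holds for $\eta^r$, since $R_w\le R_0$, and $R_w(t)$ is
stochastically dominated by an exponential variable of mean
$\sigma^2/(2(\gamma+w))$ when $\gamma+w>0$. In particular, both vectors in the
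theorem are tight.

It therefore suffices to compare the bounded variables
$\int(\xi^r_x(t_i)\wedge A)\mu^r(dx)$ with their counterparts for $\eta^r$. By the
Weierstrass theorem, we need only show that the differences of their mixed moments
tend to zero. Such a difference has the form
$$
\int\Big(\E\prod_{i=1}^n\big(\xi^r_{x_i}(t_i)\wedge A\big)
-\E\prod_{i=1}^n\big(\eta^r_{x_i}(t_i)\wedge A\big)\Big)\,
\mu^r(dx_1)\cdots\mu^r(dx_n),
$$
with repeated times allowed. Put $\delta^r=(N^r)^{-1/2}$. Then
$\mu^r(m^r>\delta^r)\le\delta^r/x_0\to0$. On the set where every
$m^r(x_i)\le\delta^r$, the integrand tends to zero uniformly, as otherwise we could
choose sequences contradicting Lemma \ref{lem:merge}. This proves the first
assertion.

Finally, the law of $(1+w)R_w(t)$ is continuous in $w\ge0$, has no atom at zero,
and converges to an exponential law as $w\to\infty$. Therefore
$$
\P\big(Q^r(t)/N^r\le\delta\big)
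\le\P\big(\mu^r\{x:\eta^r_x(t)\le2\delta\}\ge\tfrac12\big)
\le2\sup_{w\ge0}\P\big((1+w)R_w(t)\le2\delta\big),
$$
which tends to zero with $\delta$. With the first assertion and tightness, this
gives the second assertion.
\end{pf}

\subsection{Proof of the Law of Large Numbers}\label{sec:lln}

We now work under the hypotheses of Theorem \ref{thm:lln}. By Karamata's theorem,
\begin{equation}\label{eq:kar}
m(x)\sim\frac{\alpha\kappa}{\kappa-1}x\bar F(x),\qquad
\frac{x^2\bar F(x)}{D(x)}\to\frac{2-\kappa}2,\qquad
\frac{h(x)}x\to\frac{\kappa-1}{\kappa(2-\kappa)}\in(0,\infty].
\end{equation}
Also $m(\ell(s))\sim1/s$, and $\ell$ is regularly varying of index $1/(\kappa-1)$.
The last sentence of the theorem follows. The relaxation time
$\Lambda(x)=D(x)/m(x)^2$ is regularly varying of index $\kappa$, and
$t^r\asymp\Lambda(\ell(r))$.

The function $h(x)/x$ is slowly varying and bounded below. So
$\int_{x_0}^xh(y)y^{-2}dy$ is slowly varying, tends to infinity, and is of larger
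order than $h(x)/x$ \cite[Proposition 1.5.9a]{BGT}. Hence
\begin{equation}\label{eq:flat}
\sup_{x_0\le x\le\ell(r)}h(x)/x=o(L^r),
\end{equation}
and the measure $\mu^r(dx)=h(x)x^{-2}dx/L^r$ on $[x_0,\ell(\eps_0r))$ has total mass
tending to one. By \eqref{eq:flat}, we can choose $g^r\to\infty$ with
$\sup_x\mu^r([x,g^rx])\to0$. If $\kappa<2$, we take $g^r=\log^4r$, which has this
property.

Let $Z_n$ and $W_{x,n}$ be the values of $Z$ and $W_x$ at time $T_n$, counting only
the first $n-1$ jobs. Put $\zeta_{x,n}=W_{x,n}/h(x)-1$ and
$n^r=\lceil3\alpha t^r\rceil$. We have $W_{x,n}\le U_{x,n}+x$, $x\le Ch(x)$, and
$\E X_{x,1}^2\le CD(x)$. So \eqref{eq:drift} and Lemma \ref{lem:king} give
\begin{equation}\label{eq:L4}
\E\zeta_{x,n}^4\le C\qquad\hbox{for }x_0\le x<\ell(\eps_0r)\hbox{ and }n\in\N .
\end{equation}
Taking $x=\ell(\eps_0r)/2$, the total work found by the $n$th arrival has mean at
most $\E U_{x,n}+nm(x)/\alpha$, which is at most $Ch(\ell(r))$ for $n\le2n^r$. By
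\eqref{eq:flat}, sizes above $\ell(\eps_0r)$ therefore contribute $o(L^r)$ to the
mean of $Z_n=\int W_{x,n}x^{-2}dx$. By \eqref{eq:parts2} and Lemma
\ref{lem:path}(ii), sizes below $x_0$ contribute at most $C$. Thus, uniformly in
$n\le2n^r$,
\begin{equation}\label{eq:Zn}
\E\Big|\frac{Z_n}{L^r}-1-\int\zeta_{x,n}\,\mu^r(dx)\Big|\to0
\qquad\hbox{and}\qquad\E Z_n\le CL^r .
\end{equation}

The next lemma says that well separated sizes are uncorrelated on average. Its
proof squares the workload recursion, as in Kingman \cite{K62}. When $\kappa<2$,
the crossings contribute at leading order.

\begin{lemma}\label{lem:decor}
Let $x=x^r\to\infty$ and $g^rx\le y=y^r<\ell(\eps_0r)$. Then
$$
\frac1{n^r}\sum_{n=1}^{n^r}\E[\zeta_{x,n}\zeta_{y,n}]\to0 .
$$
\end{lemma}

\begin{pf}
Let $p=\lceil\sqrt{\Lambda(x)\Lambda(y)}\,\rceil$. By Potter's bounds,
\begin{equation}\label{eq:p}
p/\Lambda(x)\ge\theta\sqrt{g^r},\qquad p/\Lambda(y)\to0,\qquad p/n^r\to0 .
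\end{equation}
Divide $\{1,\dots,n^r\}$ into consecutive blocks of length $p$. The incomplete last
block is negligible by \eqref{eq:L4}. Choose a complete block uniformly at random,
independently of the queue. Call its first index $n_0$, and let $\sum$ denote
summation over it. We show that
\begin{equation}\label{eq:two}
\E\,\frac1p\sum|\zeta_{y,n}-\zeta_{y,n_0}|\to0\qquad\hbox{and}\qquad
\E\Big|\frac1p\sum\zeta_{x,n}\Big|\to0 .
\end{equation}
By \eqref{eq:L4}, both limits then hold with the absolute values squared. The lemma
follows by writing $\zeta_{y,n}=\zeta_{y,n_0}+(\zeta_{y,n}-\zeta_{y,n_0})$ and using
the Cauchy--Schwarz inequality.

Each $y$-crossing belongs to a different job of initial size above $y$. So the
random block contains at most $p\bar F(y)$ of them on average, and likewise for
$x$. By the proof of Lemma \ref{lem:path}(i), $|W_{y,n}-W_{y,n_0}|$ is at most twice
the largest absolute partial sum of the $X_{y,i}$ over the block, plus $y$ times
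the number of $y$-crossings. The mean of this bound is at most
$C\sqrt{pD(y)}+Cpm(y)$, which is $o(h(y))$ by \eqref{eq:p}. This is the first limit
in \eqref{eq:two}.

For the second, drop $x$ from the notation. Let $K_n$ count the $x$-crossings in
$(T_n,T_{n+1}]$, and put
$$
I_n=(-W_n-X_n)^+\le\tau_n,\qquad e_n=(W_n+X_n)^2+x^2K_n-W_{n+1}^2 .
$$
If $I_n=0$, then $K_n=e_n=0$. Otherwise $W_x(\cdot)$ reaches zero at time
$T_{n+1}-I_n$. From then until $T_{n+1}$ it is at most $x$, it is zero unless
$K_n\ge1$, and twice its integral is $x^2K_n-W_{n+1}^2$. So for every $\delta>0$,
\begin{equation}\label{eq:e}
0\le e_n\le I_n^2+2xI_n1_{\{K_n\ge1\}}\le(1+\delta^{-1})I_n^2+\delta x^2K_n .
\end{equation}
Summing the definition of $e_n$ over the block gives
\begin{equation}\label{eq:energy}
\begin{aligned}
2d\sum W_n={}&\sum X_n^2+x^2\sum K_n+2\sum W_n(X_n+d)\\
&+W_{n_0}^2-W_{n_0+p}^2-\sum e_n .
\end{aligned}
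\end{equation}
We estimate each term on the right in $L^1$, up to errors $o(pD)$. By
\eqref{eq:p}, $x^2\le Ch^2=o(pD)$. So by \eqref{eq:L4} the two squares are
negligible. So is the martingale $\sum W_n(X_n+d)$, whose $L^2$ norm is at most
$Ch\sqrt{pD}$.

Next, $\sum X_n^2=p\,\E X_1^2+o(pD)$. Indeed, $\sum v_n^21_{\{v_n\le x\}}$ has
variance at most $Cpx^2D$. The variables $v_n1_{\{v_n\le x\}}\tau_n$ and $\tau_n^2$
are uniformly integrable, so they obey the law of large numbers in $L^1$, and
$D\ge a^2$.

Also $x^2\sum K_n=px^2\bar F(x)+o(pD)$. If $\kappa=2$, both terms are $o(pD)$ by
\eqref{eq:kar}. Suppose $\kappa<2$. The sum $\sum K_n$ is the number of arrivals
larger than $x$ in the block, minus the increase in the number of jobs with
residual service time above $x$. By \eqref{eq:Zn},
$$
\E\Big|\sum K_n-p\bar F(x)\Big|\le\sqrt{p\bar F(x)}+C\log r .
$$
This is $o(p\bar F(x))$, because $p\bar F(x)\asymp p/\Lambda(x)\ge\theta\log^2r$.

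Finally, $I_n\le W_{n+1}-W_n-X_n$, so $\E\sum I_n\le Ch+pd=o(pD)$. For each $A$, we
have $I_n^2\le AI_n+\tau_n^21_{\{\tau_n>A\}}$. Hence $\E\sum I_n^2=o(pD)$ by
\eqref{eq:UI}. Since $x^2\E\sum K_n\le CpD$ and $\delta$ is arbitrary, \eqref{eq:e}
gives $\E\sum e_n=o(pD)$.

A direct computation gives $\E X_1^2+x^2\bar F(x)=D+o(1)$. So the right side of
\eqref{eq:energy}, divided by $pD$, tends to one in $L^1$. Since $x/\ell(r)\to0$, we
have $rm(x)\to\infty$, and hence $2d/D\sim1/h$. This is the second limit in
\eqref{eq:two}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:lln}]
The set of $(x,y)$ with $x\wedge y\le g^rx_0$ or $1/g^r\le y/x\le g^r$ has
$\mu^r\otimes\mu^r$ measure tending to zero. Off this set, Lemma \ref{lem:decor}
applies uniformly, since it holds for all sequences. By \eqref{eq:L4}, the average
over $n\le n^r$ of $\E(\int\zeta_{x,n}\,\mu^r(dx))^2$ therefore tends to zero. With
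\eqref{eq:Zn}, this gives
$$
\frac1{n^r}\sum_{n=1}^{n^r}\E|Z_n/L^r-1|\to0 .
$$
So there are deterministic indices $n'\le\alpha t^r/2$ and $n''\ge2\alpha t^r$ such
that $Z_{n'}/L^r$ and $Z_{n''}/L^r$ tend to one in probability.

To pass to the time $t^r$, we use the backward construction of Loynes \cite{Loy}.
Let $\check Z_n$ be the value of $Z_n$ when the pairs $(v_i,\tau_i)_{i<n}$ are put in
reverse order. Then $\check Z_{n+1}$ is obtained from $\check Z_n$ by adding one
earlier job to the input. Adding a job cannot lower the SRPT queue length. Indeed,
a schedule for the larger input induces one for the smaller input, any freed time
being given to jobs that are present, and SRPT is optimal for the smaller input
\cite{S}. Thus $\check Z_n$ is nondecreasing in $n$. As in the proof of Lemma
\ref{lem:king}, $\check Z_{n^*}$ and $Z_{n^*}$ have the same law when $n^*$ is a
constant or $E(t^r)$. Since $\P(n'\le E(t^r)\le n'')\to1$, we conclude that
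$Z_{E(t^r)}/L^r\to1$ in probability.

With $n^*=E(t^r)\ge1$, we have
$$
Z_{n^*}-Z_{x_0}(T_{n^*})-(t^r-T_{n^*})/x_0\le Z(t^r)\le Z_{n^*}+1 .
$$
The variables $Z_{x_0}(T_{n^*})\le3+G_{n^*}/x_0$ are tight. By Lorden's inequality,
the mean number of arrivals in any unit interval is at most $C$. Hence
$$
\P(n^*\ge1,\ t^r-T_{n^*}>k)\le C\sum_{i\ge k}\P(\tau_1>i)\le C/k,\qquad k\in\N .
$$
As $L^r\to\infty$, the theorem follows.
\end{pf}

\end{document}
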